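\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\newcommand{\qqed}{\hfill $\blacksquare$}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\QCP}{{\sc Quartet Compatibility}}
\newcommand{\Dis}{{\sc Displaying}}
\newcommand{\Lam}{{\sc Laminarization}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{A short proof of the tractability of multipartite quartet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\QCP\ asks for a phylogenetic tree that agrees with a given set of trees on four leaves.
The problem is NP-hard, but Hirai and Iwamasa solved it in $O(rn^4)$ time for complete and for full multipartite quartet systems with $n$ taxa and $r$ parts.

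We give a short, self-contained proof of their theorem.
The edges of the tree are found one at a time by a greedy procedure, and they are fitted together by solving one instance of 2-SAT and uncrossing its solution.
The same algorithm handles both kinds of systems, and it runs in $O(n^4)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}
Evolutionary relations among taxa $[n] := \{1,2,\dots,n\}$ are described by a {\it phylogenetic tree}, that is, a tree with leaf set $[n]$ and no node of degree two.
Its shape on four distinct leaves $a,b,c,d$ is recorded by symbols $ab||cd$ and $ab|cd$, called {\it quartets}.
The tree {\it displays} $ab||cd$ if the $a$--$b$ path and the $c$--$d$ path are disjoint, or equivalently, if some edge separates $a,b$ from $c,d$.
It {\it displays} $ab|cd$ if these paths share at most one node, or equivalently, if it displays neither $ac||bd$ nor $ad||bc$.
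A {\it quartet system} is a set of quartets, and it is {\it compatible} if one phylogenetic tree displays all of its members.
\begin{description}
\item[\underline{\QCP}]
\item[Given:] A quartet system $\Q$ on $[n]$.
\item[Problem:] Find a phylogenetic tree displaying $\Q$, or report that there is none.
\end{description}

Steel~\cite{S92} proved this problem NP-hard. Two tractable cases are classical.
\begin{itemize}
\item A system of quartets on a set $A$ is {\it full} on $A$ if, for any four distinct $a,b,c,d \in A$, it contains one of $ab||cd$, $ac||bd$, $ad||bc$, or else all of $ab|cd$, $ac|bd$, $ad|bc$.
Full systems were treated by Bandelt and Dress~\cite{BD86}, building on Colonius and Schulze~\cite{CS81}.
\item Systems in which one taxon occurs in every quartet were treated by Bryant and Steel~\cite{BS95}, building on Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU81}.
\end{itemize}

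Hirai and Iwamasa~\cite{HI22} added two more.
Let $\A = \{A_1,\dots,A_r\}$ be a partition of $[n]$ into {\it parts} of size at least two.
A system is {\it complete $\A$-partite} if it consists of exactly one of
\begin{align}\label{eq:three}
ab||a'b', \qquad ab'||a'b, \qquad aa'|bb'
\end{align}
for each choice of two elements $a,a'$ of one part and two elements $b,b'$ of another.
It is {\it full $\A$-partite} if it is the union of a complete $\A$-partite system and a full system on each part.
The main theorem of~\cite{HI22} solves \QCP\ for such systems in $O(|\A|n^4)$ time.
We prove it in the following slightly stronger form.
\begin{thm}\label{thm:main}
\QCP\ for complete $\A$-partite and for full $\A$-partite quartet systems is solvable in $O(n^4)$ time.
\end{thm}

The proof in~\cite{HI22} first recovers what can be seen of the edges of the tree (\Dis), and then assembles these pieces (\Lam).
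Its first stage passes through two parts one of which has size two, two arbitrary parts, and then one further part at a time, and it rests on two uniqueness theorems.
Its second stage is the algorithm of Hirai, Iwamasa, Murota, and \v{Z}ivn\'y~\cite{HIMZ19}.
The full case needs a further algorithm and the result of~\cite{BD86}.

We keep the division into two stages and the equivalence relation $\sim$ of~\cite{HI22,HIMZ19}, but we use no result of these papers or of~\cite{BD86}.
Each stage is replaced by a direct argument.
\begin{itemize}
\item A quartet $ab||a'b'$ says that the directed paths from $a$ to $a'$ and from $b$ to $b'$ share an arc.
Such paths have the Helly property, so one greedy pass over the parts finds an edge displaying the quartet.
The Helly property is of a familiar kind (compare~\cite{MW86}), and a lemma on three sets plays a related role in~\cite{HI22}.
\item Bipartitions come from a tree when every two of them have an empty corner.
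We ask only for a corner that is a union of parts.
This weaker requirement is an instance of 2-SAT, and {\it every} solution can be uncrossed into a tree.
Boolean variables for the relative position of two edges already occur in~\cite{HIMZ19} and in the characterization of graphic matroids by Geelen and Gerards~\cite{GG13}.
Solving a two-valued relaxation and then repairing the solution is the pattern of Ghouila-Houri's theorem on transitive orientations~\cite{GH62}, and uncrossing is a standard tool.
Our contribution here is the relaxation by corners, which makes the repair a matter of four set identities.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:complete} proves Theorem~\ref{thm:main} for complete multipartite systems.
Section~\ref{sec:full} checks that the same proof covers full multipartite systems.
Section~\ref{sec:remark} comments on the running time.

\paragraph{Preliminaries.}
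We assume $n \geq 4$ and write $\ol{X} := [n] \setminus X$.
The {\it corners} of $X,Y \subseteq [n]$ are the four sets $X \cap Y$, $X \setminus Y$, $Y \setminus X$, and $\ol{X \cup Y}$.
Complementing $X$ or $Y$ only permutes them.
A family is {\it cross-free} if every two members have an empty corner, and {\it laminar} if every two members are nested or disjoint.
A cross-free family becomes laminar when the members containing the element $n$ are complemented.

Deleting an edge of a phylogenetic tree divides $[n]$ into the two {\it sides} of the edge.
An edge is {\it internal} if both sides have at least two elements.
We use two standard facts.
\begin{itemize}
\item The sides of the edges of a phylogenetic tree form a cross-free family, and at most $n-3$ edges are internal.
Conversely, for a laminar family $\mathcal{L}$ of sets $X$ with $2 \leq |X| \leq n-2$, there is a phylogenetic tree whose internal edges induce exactly the bipartitions $\{X,\ol{X}\}$ with $X \in \mathcal{L}$; see~\cite{B71} or~\cite[Theorem~3.1.4]{SS03}.
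It is read off from the inclusion order on $\mathcal{L}$ in $O(n^3)$ time.
\item 2-SAT, including the construction of a satisfying assignment, is solvable in linear time~\cite{APT79}.
\end{itemize}

A set $X$ {\it displays} $ab||cd$ if one of $X,\ol{X}$ contains $a,b$ and the other contains $c,d$.
A family $\F$ {\it displays} $ab||cd$ if some member does.
This can be tested by the usual four-point computation.
Let $g(x,y)$ count the members of $\F$ containing both $x$ and $y$.
A member with indicator function $\chi$ contributes $(\chi(a)-\chi(c))(\chi(b)-\chi(d))$ to
\begin{align}\label{eq:test}
g(a,b)+g(c,d)-g(a,d)-g(c,b).
\end{align}
This contribution is $1$ if the member displays $ab||cd$, is $-1$ if it displays $ad||cb$, and is $0$ otherwise.
So, provided that $\F$ does not display both quartets, it displays $ab||cd$ if and only if \eqref{eq:test} is positive.

\section{Complete multipartite quartet system}\label{sec:complete}
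\subsection{\Dis\ and \Lam}\label{subsec:two}
Let $\Q$ be complete $\A$-partite, stored in a table of size $O(n^4)$.
Call $ab||a'b'$ {\it admissible} if $a,a'$ lie in one part and $b,b'$ lie in another.
A phylogenetic tree displays the third quartet in~\eqref{eq:three} exactly when it displays neither of the first two, and it never displays both of those.
This gives:
\begin{itemize}
\item[(Q1)] If $T$ displays $\Q$, then the admissible quartets displayed by $T$ are exactly those in $\Q$.
\item[(Q2)] Whether a tree displays $\Q$ depends only on which admissible quartets it displays.
\end{itemize}

A set $X$ {\it cuts} a part $A$ if both $X$ and $\ol{X}$ meet $A$.
Let $\ave{X}$ be the union of the parts cut by $X$.
Following~\cite{HI22,HIMZ19}, call $X$ and $Y$ {\it equivalent}, written $X \sim Y$, if
\begin{align*}
\{\ave{X} \cap X,\ \ave{X} \setminus X\} = \{\ave{Y} \cap Y,\ \ave{Y} \setminus Y\}.
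\end{align*}
If $X$ displays an admissible quartet, then its four leaves lie in $\ave{X}$.
Hence equivalent sets display the same admissible quartets.

We call a set {\it null} if it is a (possibly empty) union of parts.
Null sets are closed under unions, differences, and complements.
Note that $X \sim \ol{X}$, and that $X \sim X \setminus N$ for every null $N \subseteq X$.
A family $\{X_1,\dots,X_m\}$ is {\it laminarizable} if there are $Y_k \sim X_k$ such that $\{Y_1,\dots,Y_m\}$ is laminar.
We use the two subproblems in the following form.
\begin{description}
\item[\underline{\Dis}]
\item[Given:] The system $\Q$, promised to be compatible.
\item[Problem:] Find a laminarizable family of at most $n$ sets, each displaying some admissible quartet, such that the admissible quartets displayed by the family are exactly those in $\Q$.
\item[\underline{\Lam}]
\item[Given:] Non-null sets $X_1,\dots,X_m \subseteq [n]$.
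\item[Problem:] Find $Y_k \sim X_k$ $(k \in [m])$ forming a laminar family, or report that there are none.
\end{description}

\begin{thm}\label{thm:dis}
\Dis\ is solvable in $O(n^4)$ time.
\end{thm}
\begin{thm}\label{thm:lam}
\Lam\ is solvable in $O(m^2n)$ time.
\end{thm}

These are proved in Sections~\ref{subsec:dis} and~\ref{subsec:lam}. They imply the main theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main} for complete $\A$-partite systems]
Suppose that a tree $T$ displays $\Q$.
Solve \Dis, and apply \Lam\ to the resulting sets, which are non-null.
Each member of the laminar family $\mathcal{L}$ so obtained displays a quartet, and thus has size between $2$ and $n-2$.
Let $T'$ be the phylogenetic tree of $\mathcal{L}$.
The admissible quartets displayed by $T'$ are exactly those in $\Q$.
By (Q1) the same is true of $T$, so $T'$ displays $\Q$ by (Q2).
All this takes $O(n^4)$ time.

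On an arbitrary input, run the same procedure, and report incompatibility if a step fails or the time bound is exceeded.
If a tree is produced, output it if it displays $\Q$, and report incompatibility otherwise.
By~\eqref{eq:test} applied to $\mathcal{L}$, this check takes $O(n^3)$ time for the table $g$ and constant time per quartet.
\end{proof}

\subsection{Algorithm for \Dis}\label{subsec:dis}
Fix a phylogenetic tree $T$ displaying $\Q$; it is used only in the analysis.
An {\it arc} is an edge of $T$ with a direction, so it has a {\it tail side} and a {\it head side}.
For leaves $x,y$, let $P(x,y)$ be the set of arcs with $x$ on the tail side and $y$ on the head side.
These are the arcs of the directed path from $x$ to $y$.

By a {\it pair} we mean an ordered pair of distinct elements of the same part.
Pairs $(x,y)$ and $(x',y')$ {\it overlap} if $P(x,y) \cap P(x',y') \neq \emptyset$, that is, if some edge separates $x,x'$ from $y,y'$.
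By (Q1), pairs in different parts overlap if and only if $xx'||yy' \in \Q$.
For a nonempty list $K$ of pairs, define
\begin{align*}
I(K) := \bigcap_{(x,y) \in K} P(x,y).
\end{align*}

\begin{lem}\label{lem:helly}
If every two pairs in $K$ overlap, then $I(K) \neq \emptyset$.
\end{lem}
\begin{proof}
Let the pairs be $(x_k,y_k)$.
For all $k,l$, the $x_k$--$x_l$ path is disjoint from the $y_k$--$y_l$ path; in particular $x_k \neq y_l$.
Let $T_x$ and $T_y$ be the smallest subtrees containing all $x_k$ and all $y_k$, respectively.
If they are disjoint, then any arc of the path from $T_x$ to $T_y$ lies in $I(K)$.

Suppose that they share a node $v$, which cannot be a leaf of $T$.
Let $\alpha(k)$ and $\beta(k)$ be the components of $T-v$ containing $x_k$ and $y_k$.
Neither $\alpha$ nor $\beta$ is constant, by the minimality of $T_x$ and $T_y$.
For all $k,l$ we have $\alpha(k)=\alpha(l)$ or $\beta(k)=\beta(l)$, since the two paths above cannot both pass through $v$.
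Choose $k,l$ with $\alpha(k) \neq \alpha(l)$, and then $j$ with $\beta(j) \neq \beta(k) = \beta(l)$.
It follows that $\alpha(k)=\alpha(j)=\alpha(l)$, a contradiction.
\end{proof}

The next algorithm starts from the arcs in $P(a,a') \cap P(b,b')$ and visits the parts in turn.
At each part it discards arcs until the remaining ones all treat that part alike.

\begin{description}
\item[Algorithm~1 (for finding one edge):]
\item[Input:] An admissible quartet $ab||a'b' \in \Q$.
\item[Step 1:] Let $K$ consist of $(a,a')$ and $(b,b')$, and let $X := \emptyset$.
\item[Step 2:] For $i = 1,\dots,r$, do the following.
\begin{description}
\item[2-1:] If $K$ has a pair in $A_i$, remove one such pair and call it $(x,y)$.
For $u,v \in A_i$, write $u \to v$ if $u \neq v$ and $(u,v)$ overlaps every pair now in $K$.
\item[2-2:] If no pair was removed, choose $x,y \in A_i$ with $x \to y$.
If there is no such choice, go on to the next $i$.
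\item[2-3:] For each $z \in A_i$ in turn, if $x \to z$ and $z \to y$, then replace $x$ by $z$.
\item[2-4:] Add the elements $z \in A_i$ with $z \to y$ to $X$. Then add $(x,y)$ to $K$.
\end{description}
\item[Step 3:] Output $X$. \qqed
\end{description}
The list $K$ never holds two pairs in the same part, so only pairs in different parts are compared. Therefore:
\begin{itemize}
\item[(Q3)] Every overlap test in Algorithm~1 can be answered from $\Q$ in constant time.
\end{itemize}

\begin{prop}\label{prop:edge}
Algorithm~{\rm 1} runs in $O(n^3)$ time.
Its output is equivalent to a side of an edge of $T$ that separates $a,b$ from $a',b'$.
\end{prop}
\begin{proof}
(Validity).
Initially $I(K) = P(a,a') \cap P(b,b')$ is nonempty.
We show that iteration $i$ replaces $I(K)$ by a nonempty subset, after which the tail side $Z$ of every arc in $I(K)$ satisfies
\begin{align}\label{eq:inv}
X \cap A_i =
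\begin{cases}
Z \cap A_i & \text{if $Z$ cuts $A_i$},\\
\emptyset & \text{otherwise}.
\end{cases}
\end{align}
Then the tail side $Z$ of an arc in the final $I(K)$ satisfies $X = Z \cap \ave{Z} \sim Z$, and this arc lies in $P(a,a') \cap P(b,b')$, as required.

Each iteration starts with at least two pairs, so $K$ is still nonempty after Step~2-1.
Let $J$ be the set $I(K)$ at that moment.
It is a nonempty set of arcs of a directed path.
List them in order as $e_1,\dots,e_s$, with tail sides $Z_1 \subseteq \dots \subseteq Z_s$.
Let $h(u)$ be the number of indices $t$ with $u \notin Z_t$.
Then $u \in Z_t$ if and only if $h(u) < t$, and so
\begin{align*}
J \cap P(u,v) = \{e_t \mid h(u) < t \leq h(v)\}.
\end{align*}
By Lemma~\ref{lem:helly}, $u \to v$ holds if and only if this set is nonempty, that is, if and only if $h(u) < h(v)$.

If Step~2-2 finds no pair, then $h$ is constant on $A_i$.
Thus no $Z_t$ cuts $A_i$, the list $K$ is unchanged, and \eqref{eq:inv} holds.

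Otherwise $h(x) < h(y)$ before Step~2-3; for a removed pair this is because the old $I(K)$ was $J \cap P(x,y)$.
Step~2-3 can only increase $h(x)$, and it keeps $h(x) < h(y)$.
Hence the new $I(K) = \{e_t \mid h(x) < t \leq h(y)\}$ is a nonempty subset of the old one.
After Step~2-3, no $z \in A_i$ satisfies $h(x) < h(z) < h(y)$.
So for every $e_t$ in the new $I(K)$,
\begin{align*}
Z_t \cap A_i = \{z \in A_i \mid h(z) < t\} = \{z \in A_i \mid h(z) < h(y)\} = X \cap A_i.
\end{align*}
This set contains $x$ and not $y$, which proves \eqref{eq:inv}.

(Complexity).
Iteration $i$ evaluates $\to$ at most $O(|A_i|^2)$ times.
Since $|K| \leq r+1$, each evaluation takes $O(r)$ time by (Q3).
The total is $O(rn^2) = O(n^3)$.
\end{proof}

\begin{description}
\item[Algorithm~2 (for \Dis):]
\item[Step 1:] Let $\F := \emptyset$.
\item[Step 2:] For each admissible quartet in $\Q$ in turn, if $\F$ does not display it, then run Algorithm~1 on it and add the output to $\F$.
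\item[Step 3:] Output $\F$. \qqed
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
(Validity).
By Proposition~\ref{prop:edge}, each new member of $\F$ displays the quartet for which it was added, and it is equivalent to a side of an internal edge of $T$.
These edges are distinct, because no earlier member displays that quartet.
Hence $|\F| \leq n-3$, and $\F$ is laminarizable.
Every admissible quartet displayed by $\F$ is displayed by $T$, and so belongs to $\Q$ by (Q1).
Conversely, the final $\F$ displays every admissible quartet in $\Q$.

(Complexity).
Algorithm~1 is called at most $n-3$ times, and after each call we update the table $g$ of $\F$ in $O(n^2)$ time.
Like $T$, the family $\F$ never displays both of two admissible quartets $ab||a'b'$ and $ab'||a'b$.
So \eqref{eq:test} decides each of the $O(n^4)$ tests of Step~2 in constant time.
\end{proof}

\subsection{Algorithm for \Lam}\label{subsec:lam}
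Call a family {\it weakly cross-free} if every two members have a null corner.
Laminar families are weakly cross-free, since the empty set is null.

\begin{lem}\label{lem:2sat}
In $O(m^2n)$ time one can find $Y_k \sim X_k$ $(k \in [m])$ forming a weakly cross-free family, or decide that there are none.
\end{lem}
\begin{proof}
Since complementing a set only permutes its corners, we may require $Y_k$ to agree with $X_k$ on $\ave{X_k}$.
The indicator function $y_k$ of $Y_k$ is then known on $\ave{X_k}$.
On any other part $A$ it takes a single unknown value, which we regard as a Boolean variable $y_k(A)$.
For distinct $k,l$, two further Boolean variables $t_{kl}$ and $t_{lk}$ select the corner
\begin{align*}
C := \{x \in [n] \mid y_k(x) = t_{kl},\ y_l(x) = t_{lk}\}
\end{align*}
that is to be null.
A part cut by $X_k$ or $X_l$ cannot be contained in $C$, and any other part is contained in $C$ or disjoint from it.
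So $C$ is null if and only if it is disjoint from every part $A$ cut by $X_k$ or $X_l$.
This disjointness reads as follows.
\begin{itemize}
\item If both $X_k$ and $X_l$ cut $A$: for each $x \in A$, we have $t_{kl} \neq y_k(x)$ or $t_{lk} \neq y_l(x)$. Here $y_k(x)$ and $y_l(x)$ are known.
\item If only $X_l$ cuts $A$: we have $t_{kl} \neq y_k(A)$, because $y_l$ takes both values on $A$.
\item If only $X_k$ cuts $A$: symmetrically, we have $t_{lk} \neq y_l(A)$.
\end{itemize}
Each condition involves two variables, so together they form a 2-SAT instance of size $O(m^2n)$.
\end{proof}

It remains to turn null corners into empty ones. We do this by deleting them.

\begin{description}
\item[Algorithm~3 (for \Lam):]
\item[Step 1:] Find $Y_1,\dots,Y_m$ as in Lemma~\ref{lem:2sat}. If there are none, report this and stop.
\item[Step 2:] For $k = 1,\dots,m$, do the following for every $l \neq k$.
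Choose a null corner of $Y_k$ and $Y_l$, and write it as $F_l \setminus W_l$ with $F_l \in \{Y_l,\ol{Y_l}\}$ and $W_l \in \{Y_k,\ol{Y_k}\}$.
Replace $Y_l$ by $F_l \cap W_l$.
\item[Step 3:] Complement the sets that contain the element $n$, and output $Y_1,\dots,Y_m$. \qqed
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
(Validity).
If Step~1 fails, then the input is not laminarizable.
Otherwise, an update in Step~2 removes a null subset from $Y_l$ or $\ol{Y_l}$, so $Y_l \sim X_l$ holds throughout.
We show that, if the family is weakly cross-free before iteration $k$, then:
\begin{itemize}
\item[(i)] after the iteration, $Y_k$ has an empty corner with every other set;
\item[(ii)] two other sets that had a null corner still have one, and two that had an empty corner still have one.
\end{itemize}
By induction, Step~2 can then be carried out and ends with a cross-free family, which Step~3 makes laminar.

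Statement (i) holds because the new $Y_l$ is contained in $W_l$.
For (ii), take distinct $l,l' \neq k$.
If $W_l \neq W_{l'}$, then the new $Y_l$ and $Y_{l'}$ are disjoint.
So let $W := W_l = W_{l'}$, $F := F_l$, and $G := F_{l'}$.
The sets $M := F \setminus W$ and $N := G \setminus W$ are null.
The new sets $F' := F \cap W$ and $G' := G \cap W$ have the corners
\begin{alignat*}{2}
F' \cap G' &= (F \cap G) \setminus M, \qquad & F' \setminus G' &= (F \setminus G) \setminus M,\\
G' \setminus F' &= (G \setminus F) \setminus N, \qquad & \ol{F' \cup G'} &= \ol{F \cup G} \cup M \cup N.
\end{alignat*}
Thus a null corner stays null, and each of the first three corners stays empty if it was empty.
The fourth corner $\ol{F \cup G}$ cannot have been empty.
For then $\ol{W} = M \cup N$ would be null, whereas $\ol{W} \sim X_k$ is not.
This proves (ii).

(Complexity).
Step~1 takes $O(m^2n)$ time, and Step~2 makes fewer than $m^2$ updates, each in $O(n)$ time.
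\end{proof}

\begin{exmp}
Let $A_i := \{a_i,b_i\}$ for $i=1,2,3$ and $A_4 := \{p,q\}$.
Let $\Q$ consist of $a_ip||b_iq$ and $a_ib_i|a_jb_j$ for distinct $i,j \in \{1,2,3\}$.
Algorithm~2 returns the sets $X_i = \{a_i,p\}$.
Step~1 of Algorithm~3 may return
\begin{align*}
Y_1 = X_1 \cup A_3, \qquad Y_2 = X_2 \cup A_1, \qquad Y_3 = X_3 \cup A_2.
\end{align*}
The corners $Y_1 \setminus Y_2 = A_3$, $Y_2 \setminus Y_3 = A_1$, and $Y_3 \setminus Y_1 = A_2$ are null, but no corner is empty.
Iteration $k=1$ replaces $Y_2$ by $\{b_2,q\}$ and $Y_3$ by $\{a_3,p\}$, and the family is now cross-free.
Its tree has a path of four internal nodes carrying the leaves $\{p,a_3\}$, $\{b_3,a_1\}$, $\{b_1,a_2\}$, $\{b_2,q\}$ in this order, and it displays $\Q$. \qqed
\end{exmp}

\section{Full multipartite quartet system}\label{sec:full}
Let $\Q$ now be full $\A$-partite.
We enlarge the class of {\it admissible} quartets to all $ab||a'b'$ such that $a,a' \in A_i$ and $b,b' \in A_j$, where $i=j$ is allowed.
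A set $X$ displaying such a quartet still has all four leaves in $\ave{X}$, so equivalent sets still display the same admissible quartets.
The algorithms and proofs of Section~\ref{sec:complete} use the assumption $i \neq j$ and the form of $\Q$ only to establish (Q1), (Q2), and (Q3).

\begin{proof}[Proof of Theorem~\ref{thm:main} for full $\A$-partite systems]
We verify the three properties; only quartets and pairs inside a single part need attention.

(Q1).
Suppose that $T$ displays $\Q$ and $ab||cd$, where $a,b,c,d \in A_i$.
Then $T$ displays none of $ac||bd$, $ad||bc$, and $ac|bd$, so none of them is in $\Q$.
Fullness gives $ab||cd \in \Q$.
The converse is immediate.

(Q2).
For $a,b,c,d \in A_i$, the quartet $ab||cd$ is admissible, and a tree displays $ab|cd$ exactly when it displays neither of the admissible quartets $ac||bd$ and $ad||bc$.

(Q3).
Let $(x,y)$ and $(x',y')$ be pairs in the same part.
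If $x=y'$ or $x'=y$, they do not overlap.
If $x=x'$ or $y=y'$, they overlap in the edge at the common leaf.
Otherwise the four elements are distinct, and by (Q1) the pairs overlap if and only if $xx'||yy' \in \Q$.
\end{proof}

\section{Concluding remark}\label{sec:remark}
The running time can be lowered to $O(|\Q|+n^3)$ by two changes.
First, index the table for $\Q$ by the two pairs that form an admissible quartet, so that its size is $O(|\Q|+n)$.
Second, since $u \to v$ means $h(u)<h(v)$, Step~2-2 of Algorithm~1 need only try the pairs containing one fixed element of $A_i$.
Algorithm~1 then takes $O(rn)$ time.
Apart from passes through $\Q$ at constant cost per quartet, all the work fits in $O(n^3)$ time.

\end{document}
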